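# Degeneracy and the Reversal of Nagaoka's Inequality in the $U=\infty$ Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nagaoka (maximal spin) state of the $U=\infty$ Hubbard model is compared with the lowest state of each other total spin. For one hole on a periodic hypercubic lattice with an odd side and frustrated hopping, we prove that every other spin sector, down to the singlet or doublet, lies strictly below the Nagaoka level, at every lattice size. The same holds on the triangular and kagome lattices, and we give an explicit bound on the separation. On an arbitrary connected graph, a $g$-fold degeneracy brings at least the next $g-1$ sectors below the Nagaoka level. For two holes on unfrustrated hypercubic lattices, all the lower-spin sectors again lie below it.

---

Nagaoka's theorem [1,2] is one of the few exact statements about itinerant ferromagnetism. It can be read as an inequality between the lowest energies $E(S)$ of the sectors of total spin $S$. With infinite repulsion, one hole, unfrustrated hopping and a sufficiently connected lattice, $E(S_{\max})<E(S)$ for every other $S$. Sütő [3] and Tóth [4] showed that the maximal-spin state ceases to be a ground state on tori with two holes, and Sütő showed this also for one hole on frustrated tori. Subrahmanyam and Shi [5] traced the one-hole instability to a degeneracy in the maximal-spin sector. They proved $E(S_{\max}-1)<E(S_{\max})$ on hypercubic lattices with an odd side. They expected the result to extend to any lattice, and the ground state to have minimal spin. Twisted spin backgrounds were used for two holes by Douçot and Wen [6], and for one hole in a band with degenerate extrema by Hanisch *et al.* [7].

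These arguments show that some sector lies below the Nagaoka level. They do not locate the singlet, since a twisted product state has no definite spin. For the low-spin sectors there is numerical evidence [8–10], and there are exact results on special graphs [11,12].

Here we prove that Nagaoka's inequality is reversed in all spin sectors, for the one-hole lattices of Ref. [5], for other frustrated lattices, and for two holes on tori. We also prove the expected extension of the one-flip result to every connected graph. The main tools are a valence-bond state of definite spin, obtained by projecting a spiral, and a reflection inequality for its norm. We do not prove that the ground state has minimal spin.

Take a connected graph $\Lambda$ of $N$ sites, Hermitian hopping amplitudes $t_{xy}$, and

$$H=-\sum_{x,y,\sigma}t_{xy}\,c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad U=\infty. \tag{1}$$

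We drop the constant $-\sum_xt_{xx}$. With $N_e$ electrons we write $S_{\max}=N_e/2$ and $S=S_{\max}-p$, where $p$ is an integer.

As in Ref. [5], basis states are obtained from the filled ferromagnet by applying $c_{y\uparrow}$ at each hole and $S_x^-$ at each down spin. In this basis a hole hops from $x$ to $y$ with amplitude $h_{yx}=t_{xy}$, and the displaced electron carries its spin along. The only fermion sign left is the antisymmetry among the holes. For nearest-neighbour hopping $t$, the matrix $h$ is $t$ times the adjacency matrix, so $t>0$ is the frustrating sign. Until further notice there is one hole, and $\lambda=E(S_{\max})$ is the lowest eigenvalue of $h$.

To obtain states of definite spin we label the electrons. Let $X=(x_1,\dots,x_{N_e})$ list their positions, and let $y$ be the empty site. On functions of $X$ define

$$(HF)(X)=\sum_xh_{yx}F(X^{x\to y}), \tag{2}$$

where $X^{x\to y}$ has the electron at $x$ moved to $y$, and $X^{y\to y}=X$. This operator commutes with relabelling. The physical states are the relabelling-invariant functions of $X$ with values in $(\mathbb C^2)^{\otimes N_e}$. By Schur–Weyl duality, $E(S)$ is therefore the lowest eigenvalue of (2) among scalar functions of symmetry type $[N_e-p,p]$.

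For any functions $f_1,f_2$ on $\Lambda$ and any hole amplitude $u$, consider

$$F=u_yF_0,\qquad F_0=\prod_{i=1}^p\big[f_1(x_{2i-1})f_2(x_{2i})-f_2(x_{2i-1})f_1(x_{2i})\big]\prod_{i>2p}f_1(x_i). \tag{3}$$

This is the image, under a map commuting with relabelling, of $p$ singlets times $2S$ up spins. It thus has the required type, and its energy is an upper bound on $E(S)$.

We begin with an arbitrary graph.

**(I)** *If an eigenvector of $h$ with eigenvalue $\lambda$ vanishes on $p$ sites, with $1\le p\le S_{\max}$, then $E(S_{\max}-p)<E(S_{\max})$. In particular, if $\lambda$ is $g$-fold degenerate, this holds for all $1\le p\le\min(g-1,S_{\max})$.*

The second sentence follows from the first, because $g-1$ zeros can be imposed on a nonzero vector in a $g$-dimensional space. The case $p=1$ is close in spirit to the constructions of Refs. [3,5].

Let $u$ be the eigenvector. By connectivity, one of its zeros $x_0$ has a neighbour where $u\ne0$. Choose a set $D$ of $p$ zeros containing $x_0$, and take $f_1=1$, $f_2=-1_D$ in Eq. (3). If the hole is outside $D$, the moves from $D$ drop out of Eq. (2), and the other moves leave $F_0$ unchanged. There $HF=\lambda F$. If the hole is in $D$, then $F=0$. Hence $\langle F,(H-\lambda)F\rangle=0$.

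The numbers $h_{x_0x}u_x$, $x\notin D$, sum to zero and do not all vanish, so two of them differ, say at $x_1$ and $x_2$. Put the hole at $x_0$, the first pair at $x_1,x_2$, and the electrons $3,5,\dots,2p-1$ on the rest of $D$. In this configuration $F=0$, whereas

$$HF=h_{x_0x_1}u_{x_1}-h_{x_0x_2}u_{x_2}\neq0 .$$

So $F$ has energy $\lambda$ without being an eigenvector, which proves (I).

To reach every spin we use the phase relation between degenerate states that was central to Ref. [5]. Call $\Lambda$ *layered* if it splits into $L\ge3$ layers of $n$ sites each, numbered cyclically by $\ell=0,\dots,L-1$, with hopping only within a layer or between adjacent layers. Put

$$\kappa=\pi/L,\qquad \theta_x=\kappa\,\ell(x),\qquad s_{xy}=\sin(\theta_x-\theta_y).$$

Our main result is the following.

**(II)** *If $\Lambda$ is layered and the eigenspace of $\lambda$ contains a normalized vector $\phi$ together with $e^{2i\theta}\phi$, then*

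$$E(S)<E(S_{\max})\qquad\text{for every }S<S_{\max}. \tag{4}$$

Let $I$ be the part of $\langle\phi,h\phi\rangle$ that comes from bonds between different layers. The $L$ vectors $e^{2ij\theta}\phi$ all have intralayer energy $\lambda-I$, and their interlayer energies sum to zero. Their mean energy is thus $\lambda-I$, so $I\le0$.

If $I=0$, all these vectors lie in the lowest level. So does every nonzero restriction of $\phi$ to one layer. Such a restriction has at least $N-n\ge S_{\max}$ zeros, and (4) follows from (I). We may therefore assume $I<0$.

The trial state is Eq. (3) with $p\geq1$ and

$$u=e^{i\theta}\phi,\qquad F_0=\prod_{i=1}^ps_{x_{2i-1}x_{2i}}\prod_{i>2p}e^{i\theta_{x_i}}, \tag{5}$$

that is, $f_1=e^{i\theta}$ and $f_2=e^{-i\theta}/2i$. It is a valence-bond state of amplitude-product form [13].

Its matrix elements are sums over matchings. For a set $T$ of removed sites, define

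$$Z_j(T)=\sum_M\prod_{\{v,w\}\in M}s_{vw}^2, \tag{6}$$

where $M$ runs over the sets of $j$ disjoint pairs in $\Lambda\setminus T$. Each matching with $p$ pairs has $2^pp!\,(2S)!$ labellings, and we omit this factor from all inner products.

Place layer $\ell$ at the angle $2\kappa\ell$ on a circle. The weights in Eq. (6) are invariant under the rotations and reflections of this polygon, and under permutations within a layer. In particular $Z:=Z_p(y)$ does not depend on $y$, and $\|F\|^2=Z$. Also $Z>0$, because no layer holds more than half of the sites of $\Lambda\setminus\{y\}$, so that all but at most one of them can be paired across layers.

We need to know how $Z_j$ changes when a removed site is displaced. Call a diameter of the circle a *mirror* if reflection in it preserves the polygon. Let $T$ consist of one or two sites, and let $w\notin T$ be off the mirror. Suppose $T$ and $w$ lie in the same closed half-circle, and let $w'$ be a site in the mirror image of the layer of $w$. Then

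$$Z_j(T,w)\le Z_j(T,w'). \tag{7}$$

This is an analogue of the reflection inequalities for Ising correlations [14], and its proof borrows their separation into even and odd variables.

Measure angles $\psi_v$ from the mirror, with $\sin\psi_v\ge0$ on the side of $w$. Take independent standard real Gaussian variables $\xi_0,\xi_1,\xi_2$ and an indeterminate $r$, and set

$$\alpha_v=r+\frac{\xi_0+i\xi_1\cos\psi_v}{\sqrt2},\qquad\beta_v=\frac{\xi_2\sin\psi_v}{\sqrt2}.$$

The bilinear covariance of $\alpha_v+i\beta_v$ and $\alpha_w+i\beta_w$ is $\frac12[1-\cos(\psi_v-\psi_w)]=s_{vw}^2$. Wick's theorem gives

$$\sum_jZ_j(T)\,r^{N-|T|-2j}=\Big\langle\prod_{v\notin T}(\alpha_v+i\beta_v)\Big\rangle. \tag{8}$$

Pair each site off the mirror with a site in the reflected layer, taking $w'$ as the partner of $w$. Then subtract Eq. (8) for $(T,w)$ from Eq. (8) for $(T,w')$. The factors are as follows.

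- The pair $w,w'$ contributes $2i\beta_w$.
- The partner of each $x\in T$ off the mirror contributes $\alpha_x-i\beta_x$.
- Every other pair contributes $\alpha_v^2+\beta_v^2$, and every remaining site on the mirror contributes $\alpha_v$. Call the product of these factors $R$.

Only terms even in $\xi_2$ survive. According as $T$ has no site, one site $x$, or two sites $x,y$ off the mirror, the difference is

$$0,\qquad 2\langle R\,\beta_w\beta_x\rangle,\qquad 2\langle R\,\beta_w(\beta_x\alpha_y+\alpha_x\beta_y)\rangle. \tag{9}$$

The $\beta$'s are independent of the $\alpha$'s, and all their monomials in Eq. (9) have nonnegative averages. The $\alpha$'s have covariances $\frac12(1-\cos\psi_v\cos\psi_w)\ge0$. Each expression in Eq. (9) is therefore a polynomial in $r$ with nonnegative coefficients, and Eq. (7) follows.

We can now evaluate the energy. The electron that moves from $x$ to $y$ is either unpaired, or paired with an electron at some site $w$. With $\delta=\theta_y-\theta_x$, this gives

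$$\langle F,HF\rangle=\sum_{x,y}\bar u_yh_{yx}u_xK_{yx},\qquad K_{yx}=e^{i\delta}Z_p(x,y)+\sum_{w\ne x,y}s_{xw}s_{yw}Z_{p-1}(x,y,w) \tag{10}$$

for $x\neq y$, and $K_{yy}=Z$. The same alternative, applied to $Z_p(x)$ and $Z_p(y)$, gives

$$Z=Z_p(x,y)+\tfrac12\sum_{w\ne x,y}(s_{xw}^2+s_{yw}^2)Z_{p-1}(x,y,w).$$

Put $\gamma_w=\cos(\theta_x+\theta_y-2\theta_w)$. Then $2s_{xw}s_{yw}=\cos\delta-\gamma_w$ and $s_{xw}^2+s_{yw}^2=1-\gamma_w\cos\delta$, so that

$$K_{yx}=Z\cos\delta+iZ_p(x,y)\sin\delta-\tfrac12\sin^2\delta\sum_{w\ne x,y}\gamma_wZ_{p-1}(x,y,w). \tag{11}$$

Within a layer $K_{yx}=Z$. For adjacent layers, let $\omega_w\in[-\pi,\pi]$ be the angle of $w$ on the circle, measured from the midpoint of the short arc joining $x$ and $y$. Then $\sin^2\delta=\sin^2\kappa$ and $\gamma_w=\cos\omega_w\cos\delta/\cos\kappa$. This includes the bonds between layers $L-1$ and $0$, where $\cos\delta=-\cos\kappa$. Thus

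$$K_{yx}=(1+\epsilon)Z\cos\delta+iZ_p(x,y)\sin\delta,\qquad\epsilon=-\frac{\sin^2\kappa}{2Z\cos\kappa}\sum_{w\ne x,y}\cos\omega_w\,Z_{p-1}(x,y,w). \tag{12}$$

By symmetry, $\epsilon$ and $Z_p(x,y)$ are the same for all sites $x,y$ in adjacent layers.

The degeneracy enters here. Both $ue^{-i\theta}$ and $ue^{i\theta}$ have energy $\lambda$, and so

$$\sum\bar u_yh_{yx}u_x\cos\delta=\lambda,\qquad\sum\bar u_yh_{yx}u_x\sin\delta=0.$$

The interlayer part of the first sum is $I$. Inserting Eq. (12) in Eq. (10), we find

$$\bar E:=\frac{\langle F,HF\rangle}{\|F\|^2}=\lambda+\epsilon I. \tag{13}$$

It remains to show that $\epsilon>0$. The layers sit at $\omega=\pm\kappa,\pm3\kappa,\dots$, with $x$ and $y$ at $\pm\kappa$. If $j\geq1$ and $(2j+1)\kappa\le\pi$, the mirror at $2j\kappa$ leaves $x$, $y$ and the layer at $(2j-1)\kappa$ in one closed half-circle. By Eq. (7) and the symmetry $\omega\to-\omega$, the function $Z_{p-1}(x,y,w)$ is nondecreasing in $|\omega_w|$.

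On the other hand $\cos\omega_w$ decreases with $|\omega_w|$, and its sum over $w\ne x,y$ is $-2\cos\kappa$. Chebyshev's sum inequality gives

$$\sum_{w\ne x,y}\cos\omega_w\,Z_{p-1}(x,y,w)\le-\frac{2\cos\kappa}{N-2}\sum_{w\ne x,y}Z_{p-1}(x,y,w). \tag{14}$$

The last sum is positive. To see this, take a matching of positive weight in $Z_p(y)$ and delete the pair containing $x$, or any pair if $x$ is unmatched. This leaves some $w\ne x,y$ unmatched. Hence $\epsilon>0$ and $E(S)\le\bar E<\lambda$, and (II) is proved.

The hypothesis of (II) is met by the standard frustrated lattices with nearest-neighbour hopping $t>0$.

- On a periodic hypercubic lattice with an odd side $L\geq3$, the layers are the cross-sections perpendicular to that side. The two vectors are the lowest plane waves with momenta $\pi\mp\pi/L$ along it and equal transverse momenta. The other sides may have either parity.
- On the periodic triangular and kagome lattices, with periods respecting the three sublattices, the sublattices serve as layers, with $L=3$. The vectors $e^{2\pi i\ell/3}$ and $e^{4\pi i\ell/3}$ belong to the lowest level, which is $-3t$ and $-2t$ respectively.

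For these lattices the separation can be estimated. As in Ref. [7], the gain comes from letting the hole disturb the spins next to it.

**(III)** *On the above lattices, in two or more dimensions, with coordination number $z$ and $N\ge56$,*

$$E(S)\le E(S_{\max})-c\,\frac tz\,\frac{S_{\max}-S}{N}\,\sin^2\frac\pi L,\qquad c=\frac1{2\cdot224^2}. \tag{15}$$

We bound from below the variance $V=\|(H-\bar E)F\|^2/\|F\|^2$. Here $|u_x|^2=1/N$. Fix the hole at $y$. Choose a neighbour $x$ in another layer, and a site $x'$ of that layer which is not a neighbour of $y$. Write $G_v(X)=F_0(X^{v\to y})$, and let $P$ exchange the electrons at $x$ and $x'$. Then $P$ interchanges $G_x$ and $G_{x'}$, and leaves $F_0$ and the other $G_v$ unchanged. On configurations with the hole at $y$, therefore,

$$(1-P)(H-\bar E)F=h_{yx}u_x(G_x-G_{x'}). \tag{16}$$

We use two trigonometric identities:

$$s_{yv}s_{xw}-s_{xv}s_{yw}=s_{xy}s_{wv},\qquad s_{yv}e^{i\theta_x}-s_{xv}e^{i\theta_y}=s_{yx}e^{i\theta_v}. \tag{17}$$

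They show that $|G_x-G_{x'}|^2$ is a multiple of $s_{xy}^2$ times the weight of a matching with $p-1$ pairs in $\Lambda\setminus\{x,x',y\}$. The cases are as follows.

- If $x,x'$ are both unpaired, the difference vanishes.
- If just one is paired, its partner is counted as unmatched. Each matching arises $2(2S)$ times.
- If both are paired elsewhere, their two partners form a new pair. Each matching arises $2(p-1)$ times.
- If they are paired with each other, each matching arises once, with a factor $4$.

Since $4S+2(p-1)+4=2(N-p)\ge N$, we obtain

$$\|G_x-G_{x'}\|^2\ge N\sin^2\kappa\;Z_{p-1}(x,x',y). \tag{18}$$

To compare this with $Z$ we need a bound in the direction opposite to Eq. (7). For $|T|=2$ and any $w,w'\notin T$, we claim

$$Z_j(T,w)\le224\,Z_j(T,w'). \tag{19}$$

We may assume $j\ge1$ and $w\ne w'$. Let $B=\Lambda\setminus(T\cup\{w,w'\})$, and let $\rho_v$ be the total weight of the matchings of $B$ with $j-1$ pairs that leave $v$ unmatched. Then

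$$Z_j(T,w')=Z_j(T,w,w')+\sum_{v\in B}s_{wv}^2\rho_v,\qquad Z_j(T,w)\le Z_j(T,w,w')+\sum_{v\in B}\rho_v .$$

Call $v$ *far* if $s_{wv}^2\ge1/4$. It suffices to show that $\sum_{\rm far}\rho_v\ge\frac1{56}\sum_B\rho_v$.

The other sites fill $2\lceil L/6\rceil-1\le3L/7$ layers. In any matching of $B$, at least $N-4-6N/7\ge N/14$ sites are therefore far and either unmatched or matched to a far site. Consider the triples $(M,v,a)$, where $M$ has $j-1$ pairs, $v$ is unmatched, and $a$ is such a site. Weighted by $M$, their total is at least $(N/14)\sum_B\rho_v$.

Let $k$ be the number of sites of $B$ left unmatched by $j-1$ pairs. The triples with $a$ unmatched contribute $k\sum_{\rm far}\rho_v$. If $a$ is matched to $b$, use $s_{ab}^2\le2s_{av}^2+2s_{vb}^2$. Each term replaces $M$ by a matching in which a far site is unmatched. The original triple is recovered from the new matching, that far site, and the ordered new pair, for which there are $|B|-k$ choices. These triples thus contribute at most $4(|B|-k)\sum_{\rm far}\rho_v$. Altogether $(N/14)\sum_B\rho_v\le4N\sum_{\rm far}\rho_v$, which proves Eq. (19).

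Applying Eq. (19) twice, and using $\sum_{\{a,b\}\subset\Lambda}s_{ab}^2=N^2/4$, we get

$$pZ=\sum_{\{a,b\}\not\ni y}s_{ab}^2Z_{p-1}(y,a,b)\le\frac{N^2}4\,224^2\,Z_{p-1}(y,x,x'). \tag{20}$$

Now use $\|1-P\|\le2$ in Eq. (16), insert Eqs. (18) and (20), and sum over $y$. The result is

$$V\ge \frac{t^2\,p\sin^2\kappa}{224^2\,N}.$$

Finally, $\|H\|\le zt$, so $(zt-H)(H-E(S))\ge0$ on the functions of type $[N_e-p,p]$. Its expectation in $F$ gives $V\le2zt\,(\bar E-E(S))$. Together with $\bar E\le\lambda$, this proves (III).

We comment on the meaning of Eq. (15) and on the actual ground state. The constant $c$ is crude, but the order of magnitude is correct at low spin. On a $d$-dimensional hypercubic lattice, let $L$ be the shortest odd side. Since $E(S)\ge-2dt$, no sector lies more than $2dt\sin^2(\pi/L)$ below the Nagaoka level. For fixed $d\geq2$ and $S\le S_{\max}/2$, the separation is therefore exactly of order $t/L^2$, whatever the other sides are. The one-flip gain of Ref. [5] is smaller by a factor of order $N$. On the triangular and kagome lattices, the lowest-spin sector stays below the Nagaoka level by an amount that does not vanish as $N\to\infty$.

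These results place the Nagaoka level at the top of the sector minima. They do not order the remaining minima among themselves, so the minimal-spin conjecture of Ref. [5] is not settled here. We also do not know whether (4) follows from degeneracy alone on every graph.

We turn to more than one hole. The same reflection inequality reverses Nagaoka's inequality for two holes, now with unfrustrated hopping.

**(IV)** *Let $\Lambda$ be layered with $L\ge4$, and let $h_{xy}=-\tau_{xy}$, with $\tau_{xy}\ge0$, zero diagonal and equal row sums. Let $\lambda_0<\lambda_1$ be the two lowest eigenvalues of $h$, and suppose $e^{2i\theta}$ is an eigenvector for $\lambda_1$. Then, with two holes, $E(S)<E(S_{\max})=\lambda_0+\lambda_1$ for every $S<S_{\max}$.*

The labelling argument is unchanged, with functions antisymmetric in the two holes. We take $F=s_{y_1y_2}F_0$, with $F_0$ from Eq. (5) and $N_e=N-2$.

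Each row of $\tau$ sums to $-\lambda_0$. Hence $\langle F,(H-2\lambda_0)F\rangle$ is a sum over bonds $\{x,y\}$ of $\tau_{xy}$ times two contributions.

The first is the sum of $|F(X)-F(X^{x\to y})|^2$ over configurations with a hole at $y$ and an electron at $x$. Let the second hole be at $v$. By Eq. (17), each term is $s_{xy}^2$ times the weight of a matching of $\Lambda\setminus\{x,y\}$ with $p$ pairs. In this matching $v$ is joined to the partner of the electron at $x$, or is unmatched if that electron has none. Each matching arises once for each of the $N-2$ choices of $v$.

The second contribution is twice the weight of the configurations with holes at both $x$ and $y$, namely $2s_{xy}^2Z_p(x,y)$. The two add up to $Ns_{xy}^2Z_p(x,y)$.

Write $Z^{(j)}$ for $Z_p(x,y)$ when $x,y$ are $j$ layers apart, and define the weighted mean

$$\bar Z=\frac2L\sum_{j=1}^{L-1}\sin^2(j\kappa)\,Z^{(j)} .$$

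Then $\|F\|^2=N^2\bar Z/4$. The eigenvector $e^{2i\theta}$ gives $\lambda_1-\lambda_0=(4/N)\sum_{\{x,y\}}\tau_{xy}s_{xy}^2$. Therefore

$$\frac{\langle F,HF\rangle}{\|F\|^2}=2\lambda_0+(\lambda_1-\lambda_0)\frac{Z^{(1)}}{\bar Z}. \tag{21}$$

We have $Z^{(j)}=Z^{(L-j)}$. Applying Eq. (7) with $T=\{y\}$ and the mirror at angle $(2j+1)\kappa$ from $y$ shows that $Z^{(j)}$ is nondecreasing for $1\le j\le L/2$.

For $p\ge1$ the first step is strict. The mirror is then at $3\kappa<\pi$, and the middle expression of Eq. (9) contains the term $\sin\kappa\,\sin3\kappa\,\langle\prod\alpha_v\rangle$, with $N-4$ factors. The relevant coefficient of this term is a sum over matchings of the factors with $p-1$ pairs. The covariance of two factors vanishes only if both belong to one layer on the mirror. For even $L$ there is no such layer. For odd $L\geq5$ there is one, and it supplies $n\le\lceil(N-4)/2\rceil$ of the factors. In both cases a matching of positive weight exists.

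Thus $Z^{(2)}>Z^{(1)}$, so $\bar Z>Z^{(1)}\geq0$, and Eq. (21) proves (IV).

Three examples indicate its scope.

(a) For a periodic hypercubic lattice with $t<0$, take the layers perpendicular to the longest side, assumed to be at least $4$. The hypotheses of (IV) hold. If all sides are even, a sublattice change of sign covers $t>0$ too. In particular, on every even square or cubic torus with sides at least $4$, the two-hole singlet lies strictly below the ferromagnet, as seen numerically on small clusters [8,9].

(b) For the periodic $L\times L$ triangular lattice with $t<0$ and $L\ge4$, take rows as layers. The dispersion is $2t[\cos k_1+\cos k_2+\cos(k_1+k_2)]$. At nonzero momentum at least two of the three arguments are nonzero modulo $2\pi$, so the second level is attained at $(2\pi/L,0)$. Again (IV) applies.

(c) With two or more holes, degeneracy alone is not enough. On the complete graph with $t<0$, the hopping term is $|t|(\sum_\sigma A_\sigma^\dagger A_\sigma-N_e)\geq-|t|N_e$, where $A_\sigma=\sum_xc_{x\sigma}$. Polarized electrons in orbitals orthogonal to the constant attain this bound. This is the usual flat-band argument [15]. For $1\leq N_e\le N-2$ the Nagaoka level is thus degenerate and still a ground level, contrary to the expectation in Ref. [5] for this model.

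In conclusion, with one hole a degenerate maximal-spin level is never a ground level, on any connected graph with $N\ge3$. On the frustrated hypercubic, triangular and kagome lattices, and for two holes on the unfrustrated tori above, it lies above the lowest level of every other spin sector. All these inequalities persist at finite $U$, because $E(S_{\max})$ does not depend on $U$ and the states without double occupancy remain admissible trial states.
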